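\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\can}{\Omega^{\mathrm{can}}}

\title[Entropy of sign-stable mutation loops]{A short proof of the entropy estimates for sign-stable mutation loops}
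\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishibashi and Kano estimated the algebraic entropies of the cluster $\cA$- and $\cX$-transformations of a sign-stable mutation loop in terms of its stable presentation matrix. We give a short proof of their theorem, in which the only result taken from cluster theory is the Laurent phenomenon. Both the lower and the upper bounds are read off from one recursion for monomial valuations. The proof also determines the degrees of the iterated $\cA$-transformation up to a bounded factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Degree growth of cluster transformations}
A sequence of mutations which restores the exchange matrix is called a \emph{mutation loop}. Such a loop $\phi$ acts on the two kinds of cluster coordinates \cite{FZ02,FG09} by birational maps $\phi^a$ and $\phi^x$. Their \emph{algebraic entropies} $\cE^a_\phi$ and $\cE^x_\phi$, in the sense of Bellon--Viallet \cite{BV99}, are the exponential growth rates of the degrees of their iterates. The difficulty in computing them is to control the cancellations which occur under iteration. Tropical recursions were used for this purpose by Fordy--Hone \cite{FH14} and Hone--Lampe--Kouloukas \cite{HLK19}.

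\subsection{The main theorem}
Ishibashi and Kano \cite{IK21} singled out the \emph{sign-stable} loops. For these, the tropical orbit of every point of
\[
\can:=\bR_{>0}^N\cup\bR_{<0}^N
\]
is eventually governed by the same sequence of signs, and hence by a single matrix $E_\phi\in GL_N(\bZ)$; see Definition~\ref{d:stable}. Write $\check M:=(M^\tr)^{-1}$, and let $\rho(M)$ be the spectral radius of $M$. The purpose of this paper is to simplify the proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{IK21}}]\label{t:main}
Suppose that a mutation loop $\phi$ is represented by a path which is sign-stable on $\can$, and put $R_\phi:=\max\{\rho(E_\phi),\rho(\check E_\phi)\}$. Then
\[
\log\rho(\check E_\phi)\le\cE^a_\phi\le\log R_\phi,
\qquad
\log\rho(E_\phi)\le\cE^x_\phi\le\log R_\phi .
\]
\end{thm}

We prove the following more precise statement. Here $\|\cdot\|$ is the largest absolute value of an entry of a vector or a matrix.

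\begin{thm}\label{t:degree}
Under the same assumption, there is a constant $K\ge1$ such that for all $n\ge0$,
\begin{align*}
K^{-1}\|\check E_\phi^n\|&\le\deg((\phi^a)^n)\le K\|\check E_\phi^n\|,\\
K^{-1}\|E_\phi^n\|&\le\deg((\phi^x)^n)\le K\bigl(\|E_\phi^n\|+\|\check E_\phi^n\|\bigr).
\end{align*}
\end{thm}

Theorem~\ref{t:main} follows at once from Gelfand's formula $\|M^n\|^{1/n}\to\rho(M)$.

The idea is to write every cluster variable as a monomial times a product of powers of Laurent polynomials $F_i$, normalized by the signs of one \emph{irrational} point $w\in\bR_{>0}^N$. The monomial valuation of the $F_i$ at a point $u$ satisfies a linear recursion, with an error term that vanishes whenever $u$ and $w$ have the same sign. For $u=w$ it always vanishes, and this gives the lower bounds. For $u\in\can$ it eventually vanishes. Since $\can$ contains a basis and its negative, this bounds the Newton polytopes of the $F_i$ from all sides and gives the upper bounds.

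\subsection{Relation to earlier work}

\paragraph{\textbf{The original proof}}
The plan of comparing degrees with $C$-matrices, $G$-matrices and the size of $F$-polynomials is that of \cite[Section 4]{IK21}, which contains the only earlier proof known to us. That proof relies on the sign coherence of $c$-vectors \cite{DWZ10,GHKK}, tropical duality \cite{NZ12}, the separation formulae \cite{FZ07}, and the identities of Fujiwara--Gyoda \cite{FuGy19} for $F$-matrices and the opposite seed pattern. It then analyzes the cancellations in the $\cA$-variables case by case, and estimates an inhomogeneous recursion in a norm adapted to a real Jordan form.

Here the separation formulae are checked by a short induction, and the other ingredients are not needed. The irrationality of $w$ takes the place of sign coherence, one inequality replaces the case analysis, and the recursion turns out to be eventually homogeneous.

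\paragraph{\textbf{Origin of the tools}}
Mutation formulae with a free sign are standard; see \cite{FG09,NZ12}. Lemma~\ref{l:separation} is a form of the separation formulae of Fomin--Zelevinsky \cite[Proposition 3.13, Corollary 6.3]{FZ07}. Valuations of $F$-polynomials are, up to sign, the tropical $F$-polynomials studied by Fei \cite{Fei} and Cao \cite{Cao}. Our recursion \eqref{eq:key} is a version of \cite[Proposition 2.16]{FuGy19} for an arbitrary weight; see Remark~\ref{r:compare}.

\subsection{Organization of the paper}
Section~\ref{s:prelim} fixes the definitions. The theorems are proved in Section~\ref{s:proof}. Section~\ref{s:compl}, which is not needed for them, shows that $R_\phi=\rho(\check E_\phi)$ and gives an example.

\section{Mutation loops and sign stability}\label{s:prelim}

We work in the setting of \cite{IK21}: exchange matrices are integral and skew-symmetric of size $N$, and loops are represented by paths of mutations. Put $[b]_+:=\max\{b,0\}$.

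\subsection{Cluster transformations}
For a column $\bY=(Z_1,\dots,Z_N)$ of non-zero rational functions and $m\in\bZ^N$, let $\bY^m:=\prod_jZ_j^{m_j}$. For an integral matrix $M=(m_{ij})$, let $\bY^M$ be the column with entries $\prod_jZ_j^{m_{ij}}$. Thus $(\bY^M)^L=\bY^{LM}$. Columns are multiplied entrywise.

Fix an exchange matrix $B=(b_{ij})$, an index $k$ and a sign $\epsilon=\pm1$. Let $E=E_{k,\epsilon}(B)$ be the identity matrix with its $k$-th column replaced by
\[
E_{kk}=-1,\qquad E_{ik}=[\epsilon b_{ik}]_+\quad(i\ne k).
\]
Then $E^2=\mathrm{Id}$, so $\check E=E^\tr$. The \emph{mutation} at $k$ replaces $B$ by $B'=EBE^\tr$, and transforms the variables by
\begin{gather*}
X'_k=X_k^{-1},\qquad X'_i=X_iX_k^{[\epsilon b_{ik}]_+}(1+X_k^\epsilon)^{-b_{ik}}\quad(i\ne k),\\
A'_k=A_k^{-1}\prod_jA_j^{[-\epsilon b_{kj}]_+}\Bigl(1+\prod_jA_j^{\epsilon b_{kj}}\Bigr),\qquad A'_i=A_i\quad(i\ne k).
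\end{gather*}
These are the usual formulae, and the result does not depend on $\epsilon$. Let $\bU(\bY)=\bU_{k,\epsilon}(\bY)$ be the column whose $k$-th entry is $1+Z_k^\epsilon$ and whose other entries are $1$. Since $b'_{ik}=-b_{ik}$, we have
\begin{equation}\label{eq:mutation}
\bX'=\bX^E\,\bU(\bX)^{B'},\qquad
\bA'=\bA^{\check E}\,\bU(\bA^B),\qquad
B'\check E=EB .
\end{equation}

We quote one theorem. Its exchange matrices are transposed to fit our convention.

\begin{thm}[Laurent phenomenon {\cite[Theorem 3.1]{FZ02}}]\label{t:Laurent}
Let $(\bP,\oplus,\cdot)$ be a semifield, $\by\in\bP^N$, and $\bz$ a column of indeterminates. Mutate $\by$ by the rule for $\bX$ with $\oplus$ in place of $+$, and mutate $\bz$ by $z'_i=z_i$ for $i\neq k$ and
\[
z'_k=z_k^{-1}\prod_jz_j^{[-\epsilon b_{kj}]_+}\cdot
\frac{1+\bigl(y_k\prod_jz_j^{b_{kj}}\bigr)^\epsilon}{1\oplus y_k^\epsilon}.
\]
After any sequence of mutations, the entries of $\bz$ are Laurent polynomials in the initial ones, with coefficients in the group ring $\bZ\bP$.
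\end{thm}

\subsection{Degrees and valuations}
The \emph{degree} of a rational function $f=P/Q$ over $\bQ$, written with coprime polynomials $P$ and $Q$, is $\max\{\deg P,\deg Q\}$. Clearly $\deg(fg)\le\deg f+\deg g$ and $\deg f^{-1}=\deg f$. A Laurent polynomial whose exponents satisfy $\|m\|\le d$ has degree at most $2Nd$. The degree of a rational map $\varphi$ is the largest degree of a component, and its algebraic entropy is $\limsup_n\frac1n\log\deg(\varphi^n)$.

For $u\in\bR^N$ and a non-zero Laurent polynomial $f=\sum_m a_m\bY^m$ in indeterminates $\bY$, put
\[
v_u(f):=\min\{\langle m,u\rangle\mid a_m\ne0\}.
\]
This is additive on products, so it extends to non-zero rational functions by $v_u(P/Q)=v_u(P)-v_u(Q)$. We apply it to columns entrywise. The exponents of a reduced numerator and denominator of $f$ lie in $[0,\deg f]^N$, and therefore
\begin{equation}\label{eq:val-deg}
v_u(f)=\langle m,u\rangle\quad\text{for some $m\in\bZ^N$ with $\|m\|\le\deg f$.}
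\end{equation}

Call $f$ \emph{positive} if it is a quotient of two non-zero polynomials with non-negative coefficients. Let $p^*$ denote the substitution $\bX\mapsto\bA^B$. No terms cancel when such polynomials are added or when monomials are substituted into them. Hence for positive $f,g$ and $u,a\in\bR^N$,
\begin{equation}\label{eq:positive}
v_u(f+g)=\min\{v_u(f),v_u(g)\},\qquad v_a(p^*f)=v_{Ba}(f).
\end{equation}

\subsection{Sign stability}
Let $\phi$ be represented by a path $\gamma=(k_0,\dots,k_{h-1})$ of mutations which takes $B$ back to $B$. We may assume $h\ge1$. Extend $(k_s)$ periodically to all $s\ge0$. Starting from $B$ and indeterminates $\bX$, $\bA$, let
\[
B_s,\qquad \bX_s=(X_{i;s})_i,\qquad \bA_s=(A_{i;s})_i
\]
be the data after $s$ mutations. The sequence $B_s$ is periodic and all the variables are positive. The components of $(\phi^x)^n$ and $(\phi^a)^n$ are $\bX_{nh}$ and $\bA_{nh}$.

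By \eqref{eq:positive}, the vectors $v_u(\bX_s)$ start at $u$ and obey the min-plus version of the mutation rule. In other words, they form the orbit of $u$ under the tropical cluster $\cX$-transformations. So \cite[Definition 3.6]{IK21} reads as follows.

\begin{dfn}\label{d:stable}
The path $\gamma$ is \emph{sign-stable on $\can$} if there is an $h$-periodic sequence $\sigma_s\in\{\pm1\}$ such that for each $u\in\can$,
\[
\sigma_s\,v_u(X_{k_s;s})>0\quad\text{for all sufficiently large $s$.}
\]
The \emph{stable presentation matrix} is
$E_\phi:=E_{k_{h-1},\sigma_{h-1}}(B_{h-1})\cdots E_{k_0,\sigma_0}(B_0)$.
\end{dfn}

\section{Proof of the main theorem}\label{s:proof}

We write $a\lesssim b$ if $a\le Kb$ for a constant $K$ independent of the step $s$ or $n$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Separation at an irrational point}
Fix $w\in\bR_{>0}^N$ whose entries are linearly independent over $\bQ$. For each $s$, choose $\epsilon_s=\pm1$ such that
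\begin{equation}\label{eq:sign}
\epsilon_s\,v_w(X_{k_s;s})\ge0 .
\end{equation}
Put $E_s:=E_{k_s,\epsilon_s}(B_s)$ and $\bU_s:=\bU_{k_s,\epsilon_s}$, and define
\[
C_s:=E_{s-1}\cdots E_0,\qquad G_s:=\check C_s=\check E_{s-1}\cdots\check E_0 .
\]
Define columns $\bF_s=(F_{i;s})_i$ of positive functions of $\bX$ by
\begin{equation}\label{eq:F}
\bF_0:=(1,\dots,1),\qquad \bF_{s+1}:=\bF_s^{\check E_s}\,\bU_s(\bX_s).
\end{equation}
Applying $v_u$, we obtain the recursion on which the proof rests:
\begin{equation}\label{eq:key}
v_u(\bF_{s+1})=\check E_s\,v_u(\bF_s)+\min\{0,\epsilon_s\,v_u(X_{k_s;s})\}\,e_{k_s},
\end{equation}
where $e_1,\dots,e_N$ is the standard basis. In particular, \eqref{eq:sign} gives
\begin{equation}\label{eq:normalized}
v_w(\bF_s)=0\quad\text{for all $s$.}
\end{equation}

\begin{lem}\label{l:separation}
We have $\bX_s=\bX^{C_s}\,\bF_s^{B_s}$ and $\bA_s=\bA^{G_s}\,p^*\bF_s$.
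\end{lem}

\begin{proof}
Both formulae hold for $s=0$. Assume them for $s$. By \eqref{eq:mutation},
\[
\bX_{s+1}=\bX^{E_sC_s}\,\bF_s^{B_{s+1}\check E_s}\,\bU_s(\bX_s)^{B_{s+1}}
=\bX^{C_{s+1}}\,\bF_{s+1}^{B_{s+1}} .
\]
The last identity in \eqref{eq:mutation} also gives $B_sG_s=C_sB$, so that $\bA_s^{B_s}=p^*\bX_s$. Hence $\bA_{s+1}=\bA_s^{\check E_s}\,p^*\bU_s(\bX_s)=\bA^{G_{s+1}}\,p^*\bF_{s+1}$.
\end{proof}

Together with \eqref{eq:normalized}, the lemma gives
\begin{equation}\label{eq:orbit}
v_w(\bX_s)=C_sw .
\end{equation}

\begin{lem}\label{l:Laurent}
Each $F_{i;s}$ is a Laurent polynomial with non-zero constant term.
\end{lem}

\begin{proof}
Let $\bP$ be the group of Laurent monomials in $\bX$. The map $v_w$ is injective on $\bP$, so $\bP$ becomes a semifield if $\oplus$ selects the monomial with the smaller value of $v_w$. Apply Theorem~\ref{t:Laurent} along $(k_s)$, starting from $\by=\bX$.

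If $\by_s=\bX^{C_s}$, then $1\oplus y_{k_s;s}^{\epsilon_s}=1$ by \eqref{eq:sign} and \eqref{eq:orbit}, so $\by_{s+1}=\by_s^{E_s}=\bX^{C_{s+1}}$. Thus for all $s$,
\[
\bz_{s+1}=\bz_s^{\check E_s}\,\bU_s\bigl(\bX^{C_s}\bz_s^{B_s}\bigr).
\]
By Lemma~\ref{l:separation}, this is also the recursion \eqref{eq:F} for $\bF_s$. It involves no subtraction, so we may put $z_1=\dots=z_N=1$, and this turns $\bz_s$ into $\bF_s$. Hence $F_{i;s}\in\bZ\bP$ is a Laurent polynomial. By \eqref{eq:normalized} it has an exponent $m$ with $\langle m,w\rangle=0$, that is, $m=0$.
\end{proof}

\subsection{Estimate from below}
Let $c_{i;s}$ and $g_{i;s}$ be the $i$-th rows of $C_s$ and $G_s$. Sign stability is not needed for the next statement.

\begin{prop}\label{p:below}
We have $\deg X_{i;s}\ge\|c_{i;s}\|$ and $\deg A_{i;s}\ge\|g_{i;s}\|$.
\end{prop}

\begin{proof}
By \eqref{eq:orbit} and \eqref{eq:val-deg}, we have $\langle c_{i;s},w\rangle=\langle m,w\rangle$ for an integral vector $m$ with $\|m\|\le\deg X_{i;s}$. The choice of $w$ forces $c_{i;s}=m$.

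Since $F_{i;s}$ is a Laurent polynomial with non-zero constant term, $v_u(F_{i;s})\le0$ for every $u$. Choose $a\in\{\pm e_1,\dots,\pm e_N\}$ with $\langle g_{i;s},a\rangle=-\|g_{i;s}\|$. Then \eqref{eq:val-deg}, Lemma~\ref{l:separation} and \eqref{eq:positive} give
\[
-\deg A_{i;s}\le v_a(A_{i;s})=\langle g_{i;s},a\rangle+v_{Ba}(F_{i;s})\le-\|g_{i;s}\|.\qedhere
\]
\end{proof}

\subsection{Estimate from above}
From now on, assume that $\gamma$ is sign-stable on $\can$. Since $w\in\can$, we have $\epsilon_s=\sigma_s$ for large $s$.

\begin{prop}\label{p:above}
We have
\[
\deg F_{i;s}\lesssim\|G_s\|,\qquad
\deg A_{i;s}\lesssim\|G_s\|,\qquad
\deg X_{i;s}\lesssim\|C_s\|+\|G_s\|.
\]
\end{prop}

\begin{proof}
Choose a basis $u_1,\dots,u_N$ of $\bR^N$ inside $\bR_{>0}^N$. The $2N$ points $u=\pm u_l$ lie in $\can$. So there is an $s_0$ such that the last term of \eqref{eq:key} vanishes for all of them when $s\ge s_0$. For these $u$ and $s$,
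\[
v_u(\bF_s)=G_sG_{s_0}^{-1}\,v_u(\bF_{s_0}),
\]
and hence $\|v_u(\bF_s)\|\lesssim\|G_s\|$. Every exponent $m$ of the Laurent polynomial $F_{i;s}$ satisfies
\[
v_{u_l}(F_{i;s})\le\langle m,u_l\rangle\le-v_{-u_l}(F_{i;s})\qquad(l=1,\dots,N).
\]
As the $u_l$ form a basis, we get $\|m\|\lesssim\|G_s\|$, which proves the first bound.

The other two follow from Lemma~\ref{l:separation}. Indeed, $A_{i;s}$ is a Laurent polynomial with exponents among the vectors $g_{i;s}+B^\tr m$. Also $X_{i;s}$ is the product of $\bX^{c_{i;s}}$ with bounded powers of the $F_{j;s}$, because $B_s$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:degree} and~\ref{t:main}]
Since $\epsilon_s=\sigma_s$ for large $s$, there is a fixed invertible matrix $M$ such that $C_{nh}=E_\phi^nM$ and $G_{nh}=\check E_\phi^n\check M$ for large $n$. Hence
\begin{equation}\label{eq:CG}
\|C_{nh}\|\asymp\|E_\phi^n\|,\qquad \|G_{nh}\|\asymp\|\check E_\phi^n\|.
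\end{equation}
Propositions~\ref{p:below} and~\ref{p:above} with $s=nh$ now give Theorem~\ref{t:degree}. Taking $n$-th roots and letting $n\to\infty$ gives Theorem~\ref{t:main}.
\end{proof}

\begin{rem}\label{r:compare}
By sign coherence, which we have not used, $C_s$, $G_s$ and $\bF_s$ are the usual $C$-matrices, $G$-matrices and $F$-polynomials. For $u=-e_j$, \eqref{eq:key} is then the Fujiwara--Gyoda recursion used in \cite[Section 4.2]{IK21}. Its inhomogeneous term is $[\epsilon_s\bar c]_+$, where $\bar c$ is a $c$-vector of the opposite seed pattern. For $u\in\bR_{<0}^N$ we have $v_u(X_{k_s;s})=\langle\bar c,u\rangle$, whose sign is \emph{opposite} to that of $\bar c$. This is why the term is eventually zero. In \cite{IK21} these two signs are identified, and the term is kept and estimated.
\end{rem}

\section{A complement and an example}\label{s:compl}

\subsection{The two spectral radii}
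It is conjectured in \cite[Conjecture 3.13]{IK21} that $E_\phi$ and $\check E_\phi$ have the same characteristic polynomial up to sign. We do not prove this, but our estimates give one inequality between their spectral radii.

\begin{prop}
If $\gamma$ is sign-stable on $\can$, then $\rho(E_\phi)\le\rho(\check E_\phi)$. Consequently $\cE^x_\phi\le\cE^a_\phi=\log R_\phi$.
\end{prop}

\begin{proof}
Fix $\lambda$ with $\lambda^h>\rho(\check E_\phi)$ and $\lambda>0$. Then $\lambda>1$ because $\det\check E_\phi=\pm1$, and $\|G_s\|\lesssim\lambda^s$ by \eqref{eq:CG}. By \eqref{eq:F}, the function $1+X_{k_s;s}^{\epsilon_s}$ is a product of bounded powers of entries of $\bF_s$ and $\bF_{s+1}$. Since $\deg(1+f^{\pm1})=\deg f$, Propositions~\ref{p:below} and~\ref{p:above} give
\[
\|c_{k_s;s}\|\le\deg X_{k_s;s}\lesssim\lambda^s .
\]
Each row of $C_{s+1}-C_s=(E_s-\mathrm{Id})C_s$ is a bounded multiple of $c_{k_s;s}$. Summing over $s$, we get $\|C_s\|\lesssim\lambda^s$. Hence $\rho(E_\phi)\le\lambda^h$ by \eqref{eq:CG}, which proves the first assertion. The second follows from Theorem~\ref{t:main}.
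\end{proof}

\subsection{The Kronecker quiver}
Theorem~\ref{t:degree} is informative even when the entropy vanishes.

\begin{ex}
Let $b_{21}=-b_{12}=2$ and $\gamma=(1,2)$. This path is sign-stable with $\sigma_s=+1$ \cite[Example 5.3]{IK21}, and
\[
E_\phi=\begin{pmatrix}3&2\\-2&-1\end{pmatrix},\qquad
\check E_\phi=\begin{pmatrix}-1&2\\-2&3\end{pmatrix}.
\]
Here $\epsilon_s=+1$ for all $s$, and $\bF_2=\bigl(1+X_1,\ (1+X_1)^2+X_1^2X_2\bigr)$. The point $u=(-1,-1)$ is sent to $(1,1)$ by the first two mutations, so the last term of \eqref{eq:key} vanishes for $s\ge2$. The total degrees of the entries of $\bF_{2n}$ are therefore
\[
-v_u(\bF_{2n})=\check E_\phi^{\,n-1}\begin{pmatrix}1\\3\end{pmatrix}=\begin{pmatrix}4n-3\\4n-1\end{pmatrix}\qquad(n\ge1).
\]
Both $E_\phi$ and $\check E_\phi$ are unipotent and different from the identity. By Theorem~\ref{t:degree}, the degrees of $(\phi^a)^n$ and $(\phi^x)^n$ grow linearly in $n$.
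\end{ex}

\end{document}
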